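\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\IDR}{\mathbf{IDR}}
\newcommand{\Sm}{\mathbf{Sm}_{\C}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\MotSp}{\mathbf{Sp}^{\bbP^1}}
\newcommand{\Fun}{\mathbf{Fun}}
\newcommand{\CAlg}{\mathbf{CAlg}}
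\newcommand{\Vect}{\mathcal{V}ect}
\newcommand{\AH}{\mathrm{AH}}
\newcommand{\gp}{\mathrm{gp}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{The Beilinson regulator is the exponential\\ of the first Chern class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bunke, Nikolaus and Tamme that
Beilinson's regulator comes from a natural map of $E_\infty$-ring spectra.
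An explicit formula defines the map on the group ring of $B\Gm$, and the
topological splitting principle extends it to $K$-theory. This needs neither
motivic homotopy theory nor a derived category of Hodge structures. We then
deduce the motivic version of the theorem and determine the space of all
$E_\infty$-maps. The original uniqueness assertion turns out to be false as
stated, and we prove a corrected one.
\end{abstract}

\section{Introduction}

For a smooth complex variety $X$, Beilinson's regulator is the Chern character
\begin{equation}\label{eq:reg}
K_*(X)\to \bigoplus_{p\ge 0} H^{2p-*}_{\AH}(X,\R(p))
\end{equation}
with values in absolute Hodge cohomology \cite{Bei86}. Both sides are the
homotopy rings of $E_\infty$-ring spectra. On the left this is the $K$-theory
spectrum $\cK(X)$. On the right it is the Eilenberg--MacLane spectrum
$\cH(X):=H(\IDR(X))$ of a commutative differential graded algebra of forms on
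$[0,1]\times X(\C)$ (Definition~\ref{def:IDR}). With a view to differential
algebraic $K$-theory, Bunke, Nikolaus and Tamme proved the following theorem
\cite[Thm.~1.1]{BNT}.

\begin{thm}\label{thm:main}
There is a map of $E_\infty$-ring spectra $\reg\colon\cK(X)\to H(\IDR(X))$,
natural in $X$, whose effect on homotopy groups is \eqref{eq:reg}.
\end{thm}

Their proof builds a multiplicative dg-model for the derived
$\infty$-category of mixed Hodge complexes and a Hodge realization of motivic
spectra. It then computes the realization of the motivic Snaith spectrum,
compares two $E_\infty$-structures on $K$-theory, and applies a uniqueness
theorem for characteristic classes.

The proof given here has two steps. First, a unit $f$ on $X$ determines a
cycle $\ell(f)=df/f-d((1-t)\log|f|)$ in $\IDR(X)$, and the formula
\begin{equation}\label{eq:formula}
[f_1|\dots|f_p]\longmapsto \frac{1}{p!}\,\ell(f_1)\wedge\dots\wedge\ell(f_p)
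\end{equation}
is a homomorphism of differential graded algebras on the bar complex of
$\cO(X)^\times$. It therefore defines an $E_\infty$-map $\bbS[B\Gm]\to\cH$.
Second, $\bbS[B\Gm]$ is obtained by group completion from monomial matrices,
just as $\cK$ is from all invertible matrices. The classifying spaces of these
two kinds of groups have the same real cohomology. Hence $\cH$ cannot
distinguish $\bbS[B\Gm]$ from $\cK$, and the map extends uniquely. The details
occupy Sections~\ref{sec:hodge}--\ref{sec:reg} and one formal lemma in the
appendix.

The idea of the second step is not new. In topology, the comparison of the
group ring of $\C\bbP^\infty$ with $K$-theory goes back to Segal \cite{Seg}.
Closest to our argument is Scholze's rational comparison of the two by group
completion \cite[Prop.~8.5]{Sch}. The group ring is also the starting point of
\cite{BNT}, through the motivic Snaith theorem \cite{GS,SO}; see also
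\cite{AI}. Another route to Theorem~\ref{thm:main} would combine the structure
of the rational motivic $K$-theory spectrum \cite[Cor.~14.2.17]{CD} with a
motivic Hodge spectrum as in \cite{Drew}. Our proof of Theorem~\ref{thm:main}
uses none of these results. The Chern--Weil construction of \cite{BT} also
avoids motives, but it only reaches analytic Deligne cohomology.

The motivic statements of \cite{BNT} follow by inverting a Bott element. The
first one is \cite[Thm.~1.2]{BNT}.

\begin{thm}\label{thm:rep}
There is a motivic $E_\infty$-ring spectrum $\bH$ with natural equivalences
of $E_\infty$-rings $\map(\Sigma^\infty_+X,\bH)\simeq H(\IDR(X))$. As a motivic
spectrum it is a sum $\bigoplus_{i\in\Z}\bH(i)$, where
$\pi_n\map(\Sigma^\infty_+X,\bH(i))\cong H^{2i-n}_{\AH}(X,\R(i))$.
\end{thm}

Let $\bK$ be the motivic $K$-theory spectrum and $\beta$ its Bott element.

\begin{thm}\label{thm:mot}
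The regulator is induced by a map of motivic $E_\infty$-ring spectra
$\bK\to\bH$. Moreover, if $f\colon\bK\to\bH$ is any morphism which is a ring
map in the homotopy category, then the following hold.
\begin{enumerate}
\item The morphism $f$ is homotopic to an $E_\infty$-map, and any two such
$E_\infty$-maps are homotopic through $E_\infty$-maps.
\item The space of $E_\infty$-maps $g\colon\bK\to\bH$ equipped with a homotopy
$g\beta\simeq f\beta$ is contractible, and every such $g$ is homotopic to $f$.
\end{enumerate}
\end{thm}

This differs from \cite[Thm.~1.3]{BNT} in one point. There it is claimed that
the space of $E_\infty$-maps $g$ with a homotopy $g\simeq f$ on all of $\bK$
is contractible. \emph{We do not prove that claim, because it is false}:
Proposition~\ref{prop:false} shows that this space is disconnected.
Assertions 1 and 2 replace it. In particular, the regulator still has a
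refinement which is distinguished up to contractible choice.

\paragraph{Notations and conventions}
We use $\infty$-categories as in \cite{HA}, and write $\Map$ for mapping
spaces, $\map$ for mapping spectra, and $\CAlg$ for commutative (that is,
$E_\infty$) algebras. Varieties are the objects of the category $\Sm$ of smooth
separated $\C$-schemes of finite type. We give $\cP:=\Fun(\Sm^{op},\Sp)$ the
objectwise smash product, so that a map in $\CAlg(\cP)$ is a natural map of
$E_\infty$-rings. Presheaves of complexes are regarded as objects of $\cP$
through the lax symmetric monoidal Eilenberg--MacLane functor $H$.

For a presheaf of spaces $Y$ and $E\in\cP$ we put
$\bbS[Y]:=\Sigma^\infty_+Y\in\cP$ and $E(Y):=\map(\bbS[Y],E)$. A simplicial
variety $Y$ defines a presheaf of spaces with $E(Y)\simeq\lim_\Delta E(Y_k)$.
An example is the bar construction $BG$ of an algebraic group, which we do not
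sheafify. Its Betti cohomology is that of the classifying space of the Lie
group $G(\C)$.

\tableofcontents

\section{Absolute Hodge cohomology and the first Chern class}\label{sec:hodge}

In this section we recall the target of the regulator and derive its basic
properties from those of Betti cohomology.

Let $A_{\log}(X)$ be the algebra of smooth complex forms on $X(\C)$ with
logarithmic singularities along the boundary of some normal crossings
compactification \cite{Bur}. It has a real structure, a Hodge filtration
$\cF$, and a multiplicative filtration $\cW'$ in which $\log|z|$, $dz/z$ and
$d\bar z/\bar z$ have weight one, for $z$ a local equation of a boundary
component. The weight filtration is the d\'ecalage of $\cW'$:
\[
\cW_kA^n_{\log}(X):=\{\alpha\in\cW'_{k-n}A^n_{\log}(X)\mid
d\alpha\in\cW'_{k-n-1}\}\ .
\]
For a simplicial variety $Y$ let $A_{\log}(Y)$ be the total complex, filtered
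degreewise. Our input from Hodge theory is Deligne's theorem
\cite[\S3.2]{DelII}, \cite[\S\S8.1--8.3]{DelIII} in the following form. See
\cite[\S\S3--4]{Bei86} for the d\'ecalage and \cite{Bur}, \cite[\S1]{BW} for
smooth forms.

\begin{thm}\label{thm:deligne}
The filtrations on $A_{\log}(Y)$ induce a mixed Hodge structure on
$H^n(Y;\R)$, natural in $Y$ and compatible with K\"unneth isomorphisms. The
inclusions of subcomplexes induce isomorphisms
\begin{align*}
H^n(\cW_kA_{\log}(Y)_\R)&\cong\cW_kH^n(Y;\R)\ ,\\
H^n((\cW_k\cap\cF^p)A_{\log}(Y))&\cong(\cW_k\cap\cF^p)H^n(Y;\C)\ .
\end{align*}
\end{thm}

Let $t$ be the coordinate on $I=[0,1]$. The complex $\cW_kA_{\log}(I\times X)$
consists of the forms $\alpha_t+dt\wedge\gamma_t$ with $\alpha$ and $\gamma$
smooth families in $\cW_kA_{\log}(X)$. Here smoothness refers to the
coefficients of the logarithmic generators on $I\times\overline X$, for some
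compactification $\overline X$.

\begin{definition}[{\cite[Def.~3.3]{BNT}}]\label{def:IDR}
For $p\in\Z$ let $\IDR(p)(X)$ be the complex
\[
\{\omega\in\cW_{2p}A_{\log}(I\times X)[2p]\mid
\omega|_0\in(2\pi i)^pA_{\log}(X)_\R,\ \omega|_1\in\cF^pA_{\log}(X)\}\ .
\]
It is zero for $p<0$. The product $\IDR:=\prod_p\IDR(p)$ is a presheaf of
commutative differential graded algebras. We write $\cH(p)\in\cP$ and
$\cH\in\CAlg(\cP)$ for the associated presheaves of spectra.
\end{definition}

Consider also the presheaves of complexes
\begin{gather*}
E_\R(p):=(2\pi i)^p\cW_{2p}A_{\log,\R}[2p]\ ,\qquad
E_\C(p):=\cW_{2p}A_{\log}[2p]\ ,\\
E_\cF(p):=(\cW_{2p}\cap\cF^p)A_{\log}[2p]\ .
\end{gather*}
The homotopy $\int_0^t$ contracts $\cW_{2p}A_{\log}(I\times X)$ onto the
constant families, and evaluation at the two end points is jointly surjective
by linear interpolation. So this complex is a path object, and we obtain a
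homotopy pullback
\begin{equation}\label{eq:pullback}
\cH(p)\simeq E_\R(p)\times_{E_\C(p)}E_\cF(p)
\end{equation}
which is compatible with products. The right-hand side is Beilinson's complex
for absolute Hodge cohomology \cite{Bei86}, so that
$\pi_n\cH(p)(Y)=H^{2p-n}_{\AH}(Y,\R(p))$. By Theorem~\ref{thm:deligne}, the
groups $\pi_n$ of the three corners are the corresponding subspaces of
$H^{2p-n}(Y;\C)$.

For example, $\pi_n\cH(p)(X)=0$ if $2p-n>2\dim X+1$, whence
$\cH\simeq\bigoplus_p\cH(p)$. For a point we find $\cH(0)(*)\simeq\R$ and
$\cH(p)(*)\simeq(\C/(2\pi i)^p\R)[2p-1]$ for $p\geq1$. Thus the non-zero
coefficient groups $h_n:=\pi_n\cH(*)$ are
\begin{equation}\label{eq:coeff}
h_0=\R\ ,\qquad h_{2p-1}=\C/(2\pi i)^p\R\quad(p\ge1)\ .
\end{equation}

\begin{lemma}\label{lem:betti}
A map of simplicial varieties which induces an isomorphism on $H^*(-;\R)$
induces an equivalence on every $\cH(p)$. The presheaves $\cH(p)$ and $\cH$
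are $\bbA^1$-invariant Nisnevich sheaves.
\end{lemma}

\begin{proof}
A bijective morphism of mixed Hodge structures is an isomorphism. So the map
induces equivalences on the three corners of \eqref{eq:pullback}. This applies
to $\bbA^1\times X\to X$ and to the \v{C}ech nerve $U_\bullet\to X$ of an
\'etale surjection. Since $\cH(p)$ also sends finite disjoint unions to
products, the second assertion follows.
\end{proof}

\begin{construction}\label{con:ell}
For $f\in\cO(X)^\times$ we define a closed $1$-form on $I\times X(\C)$ by
\[
\ell(f):=\frac{df}{f}-d\big((1-t)\log|f|\big)\ .
\]
Locally on a compactification, $f$ is a unit times a Laurent monomial in the
boundary equations. Hence $df/f$, $\log|f|$ and $d\log|f|$ lie in $\cW'_1$,
and $\ell(f)$ lies in $\cW_2$. Furthermore $\ell(f)|_0=i\,d\arg f$ is
imaginary, $\ell(f)|_1=df/f$ lies in $\cF^1$, and $\ell(fg)=\ell(f)+\ell(g)$.
So $\ell$ is a natural homomorphism from $\cO^\times$ to the cycles of
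homological degree one in $\IDR(1)$.

Sending $[f]$ to $\ell(f)$, and all other simplices to zero, we get a chain
map from the bar complex of $\cO^\times$ to $\IDR(1)$. We denote its class by
$x\in\pi_0\cH(1)(B\Gm)$.
\end{construction}

The image of $x$ in $H^2(B\Gm;\C)$ is represented by the form $dz/z$ on
$B_1\Gm=\Gm$. It is therefore the first Chern class of the universal line
bundle. (With the opposite sign convention for total complexes, replace $\ell$
by $-\ell$.) Let $x_1,\dots,x_r$ be the pullbacks of $x$ along the projections
of $B\Gm^r$.

\begin{lemma}\label{lem:torus}
We have $\pi_n\cH(B\Gm^r)=h_n[[x_1,\dots,x_r]]$. The class $x$ is the universal
first Chern class in absolute Hodge cohomology, and the multiplication
$B\Gm^2\to B\Gm$ pulls it back to $x_1+x_2$.
\end{lemma}

\begin{proof}
The monomials $x^\alpha$ form a basis of $H^*(B\Gm^r;\C)$, and $x^\alpha$ spans
a Tate structure of type $(|\alpha|,|\alpha|)$ \cite[9.1.1]{DelIII}. So
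multiplication by these monomials gives an equivalence
\[
\bigoplus_{|\alpha|\le p}E(p-|\alpha|)(*)\to E(p)(B\Gm^r)
\]
for each corner $E$ of \eqref{eq:pullback}, and hence for $E=\cH$. The product
over $p$ gives the first assertion. By \eqref{eq:coeff}, the group
$\pi_0\cH(1)(B\Gm^r)=\bigoplus_i\R x_i$ injects into Betti cohomology, where
the other two assertions hold.
\end{proof}

\section{\texorpdfstring{$K$}{K}-theory and sums of line bundles}
\label{sec:split}

Let $\Vect(X)$ be the groupoid of vector bundles on $X$. For a commutative
monoid $M$ in spaces, let $M^{\gp}$ be its group completion, viewed as a
connective spectrum. Direct sum and tensor product make $\Vect^{\gp}$ an object
of $\CAlg(\cP)$, and $\Vect\to\Omega^\infty\Vect^{\gp}$ respects both
operations \cite{GGN}. As in \cite[\S5]{BNT}, the $K$-theory presheaf
$\cK\in\CAlg(\cP)$ is the Nisnevich sheafification of $\Vect^{\gp}$. The
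trivial line bundle and its automorphisms give a symmetric monoidal functor
$B\Gm\to(\Vect,\otimes)$, and by adjunction a map
\[
j\colon\bbS[B\Gm]\to\Vect^{\gp}\to\cK\qquad\text{in }\CAlg(\cP)\ .
\]

\begin{definition}\label{def:Heq}
A map $M\to N$ in $\cP$ is an \emph{$\cH$-equivalence} if
\[
\map(N\otimes\bbS[X],\cH)\to\map(M\otimes\bbS[X],\cH)
\]
is an equivalence for every variety $X$. A map of presheaves of spaces is an
$\cH$-equivalence if it becomes one after applying $\bbS[-]$.
\end{definition}

Lemma~\ref{lem:betti} provides two kinds of examples. Maps inverted by
Nisnevich sheafification are $\cH$-equivalences, because $\cH(-\times X)$ is a
sheaf. Maps of simplicial varieties inducing an isomorphism on $H^*(-;\R)$ are
$\cH$-equivalences, by the K\"unneth formula.

\begin{proposition}\label{prop:split}
The map $j$ is an $\cH$-equivalence. Restriction along $j$ is an equivalence
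\[
\Map_{\CAlg(\cP)}(\cK,\cH)\xrightarrow{\ \sim\ }
\Map_{\CAlg(\cP)}(\bbS[B\Gm],\cH)\ .
\]
\end{proposition}

\begin{proof}
The free commutative monoid $\Free(Y)=\coprod_n(Y^n)_{h\Sigma_n}$ has group
completion $\bbS[Y]$. So the map $\bbS[B\Gm]\to\Vect^{\gp}$ in $\cP$ is the
group completion of the direct sum map $\Free(B\Gm)\to(\Vect,\oplus)$. On
underlying presheaves of spaces the latter factors as
\[
\coprod_n(B\Gm^n)_{h\Sigma_n}\to\coprod_nBN_n\to\coprod_nB\GL_n\to\Vect\ ,
\]
where $N_n\subset\GL_n$ is the algebraic group of monomial matrices.
Sheafification inverts the first map, since $N_n$ is the sheafification of the
presheaf $\Gm^n\rtimes\Sigma_n$. It inverts the last map, since vector bundles
are locally trivial. For the middle map, the splitting principle \cite{Bor}
says that
\[
H^*(B\GL_n;\R)\cong H^*(B\Gm^n;\R)^{\Sigma_n}\cong H^*(BN_n;\R)\ .
\]
Thus all three maps are $\cH$-equivalences. By Lemma~\ref{lem:formal}(a), so
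is $\bbS[B\Gm]\to\Vect^{\gp}$, and hence so is $j$. The second assertion
follows from Lemma~\ref{lem:formal}(b).
\end{proof}

The proof also shows that $\cH(B\GL_n)\simeq\cH(B\Gm^n)^{h\Sigma_n}$. Since
$\cH$ is rational, restriction to the diagonal torus is an isomorphism
\begin{equation}\label{eq:BGL}
\pi_0\cH(B\GL_n)\cong\R[[x_1,\dots,x_n]]^{\Sigma_n}\ .
\end{equation}

\section{The regulator}\label{sec:reg}

We first construct the map on $\bbS[B\Gm]$.

\begin{construction}\label{con:exp}
For an abelian group $A$, the normalized bar complex $C_*(BA;\Q)$ with the
shuffle product is a commutative differential graded algebra. It models the
$E_\infty$-ring $\Q\otimes\bbS[BA]$, naturally in $A$. Give the exterior
algebra $\bigwedge^*(A\otimes\Q)$ the zero differential, and define
\begin{equation}\label{eq:e}
C_*(BA;\Q)\to{\textstyle\bigwedge^*}(A\otimes\Q)\ ,\qquad
[a_1|\dots|a_p]\mapsto\frac1{p!}\,a_1\wedge\dots\wedge a_p\ .
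\end{equation}
This is a chain map, because the image of a boundary telescopes to zero by
multilinearity. It is multiplicative, because each of the $\binom{p+q}{p}$
signed shuffles of $[a_1|\dots|a_p]$ and $[a_{p+1}|\dots|a_{p+q}]$ is sent to
$a_1\wedge\dots\wedge a_{p+q}/(p+q)!$.

Let $\Lambda^p$ be the presheaf $\bigwedge^p(\cO^\times\otimes\Q)$ in
homological degree $p$, and put $\Lambda:=\bigoplus_p\Lambda^p$. Then
\eqref{eq:e} defines a map $\varepsilon\colon\bbS[B\Gm]\to\Lambda$ in
$\CAlg(\cP)$. Since $\ell$ is additive and its values are odd cycles, it
extends to a map of differential graded algebras $\Lambda\to\IDR$. We denote
the composite, which is given by \eqref{eq:formula}, by
\[
\exp\colon\bbS[B\Gm]\xrightarrow{\ \varepsilon\ }\Lambda\to\cH
\qquad\text{in }\CAlg(\cP)\ .
\]
\end{construction}

By Lemma~\ref{lem:torus}, a map $\bbS[B\Gm]\to\cH$ has a class
$\varphi\in\R[[x]]$. If it is a ring map up to homotopy, then $\varphi(0)=1$
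and $\varphi(x_1+x_2)=\varphi(x_1)\varphi(x_2)$. Consequently
\begin{equation}\label{eq:grouplike}
\varphi=e^{\lambda x}\quad\text{for some }\lambda\in\R\ .
\end{equation}
The component of $\exp$ in $\cH(1)$ is $x$ by definition, so its class is
$e^x$.

Next we recall the definition of \eqref{eq:reg}; see \cite[\S2]{Gil},
\cite[\S2]{Bei85} and \cite{BW}. Let $V_n$ be the universal bundle on $B\GL_n$.
Its Chern character $\ch(V_n)\in\pi_0\cH(B\GL_n)$ corresponds to
$\sum_ie^{x_i}$ under \eqref{eq:BGL}. The virtual bundles $V_n-n+m$ on
$\{m\}\times B\GL_n$ define a map $\Z\times B\GL\to\Omega^\infty\cK$ which is
locally Quillen's plus construction. It induces a bijection
\[
\pi_0\Map(\Omega^\infty\cK,\Omega^\infty\cH)\cong\pi_0\cH(\Z\times B\GL)
\cong\prod_{m\in\Z}\lim_n\pi_0\cH(B\GL_n)\ .
\]
There is no $\lim^1$-term, as the vector spaces $\pi_1\cH(p)(B\GL_n)$ are
finite-dimensional. Beilinson's regulator is the effect on homotopy groups of
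the map $\Omega^\infty\cK\to\Omega^\infty\cH$ corresponding to the family
$\ch(V_n)-n+m$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:split}, the map $\exp$ extends along $j$, uniquely up
to contractible choice, to a map $\reg\colon\cK\to\cH$ in $\CAlg(\cP)$. Over
$B\Gm^n$ the bundle $V_n$ is the sum of the $n$ universal line bundles. Since
$\reg$ is additive and extends $\exp$, the class $\reg(V_n)$ restricts to
$\sum_ie^{x_i}$. By \eqref{eq:BGL} it equals $\ch(V_n)$. Hence
$\reg(V_n-n+m)=\ch(V_n)-n+m$, and $\Omega^\infty\reg$ is the map which defines
Beilinson's regulator.
\end{proof}

\section{The motivic spectra \texorpdfstring{$\bK$ and $\bH$}{K and H}}
\label{sec:mot}

In this section we pass to motivic spectra. We deloop a periodic algebra by
inverting its periodicity element, as in \cite[\S6]{NSO} and \cite[\S3]{Hoy}.

Let $\sigma\colon\cP\to\MotSp$ be the symmetric monoidal left adjoint functor
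to motivic spectra with $\sigma\bbS[X]=\Sigma^\infty_+X$. Its right adjoint
$\rho$ is lax symmetric monoidal and is given by
$\rho(\bE)(X)=\map(\Sigma^\infty_+X,\bE)$. Put
$T:=\Sigma^\infty(S^1\wedge\Gm)\in\cP$, where $\Gm$ is pointed by $1$. The
object $\sigma T\simeq\Sigma^\infty(\bbP^1,\infty)$ is invertible, and we write
$\bE\{n\}:=(\sigma T)^{\otimes n}\otimes\bE$. We use two general facts.

\begin{enumerate}
\item[(M1)] Let $E_0,E_1,\dots\in\cP$ be $\bbA^1$-invariant Nisnevich sheaves
with maps $T\otimes E_n\to E_{n+1}$ whose adjoints
$E_n\to\underline{\hom}(T,E_{n+1})$ are equivalences. Then
$E_0\to\rho(\colim_n(\sigma E_n)\{-n\})$ is an equivalence. This is the
description of motivic spectra as $\Omega$-spectra \cite{Jar,Rob}.
\item[(M2)] For $\bR\in\CAlg(\MotSp)$ and $v\colon\sigma T\to\bR$, the telescope
$\bR[v^{-1}]=\colim_n\bR\{-n\}$ of multiplication by $v$ is a commutative
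$\bR$-algebra in which $v$ is invertible. The space
$\Map_{\CAlg}(\bR[v^{-1}],\bE)$ is the union of those components of
$\Map_{\CAlg}(\bR,\bE)$ on which the image of $v$ is invertible. See
\cite[\S3]{Hoy} and \cite[Lemma~12.1]{BH}, applied to $\bR$-modules.
\end{enumerate}

The inclusion of the $1$-skeleton $S^1\wedge\Gm\to B\Gm$ and the inclusion of
the reduced summand define
\[
\beta\colon T\to\Sigma^\infty B\Gm\to\bbS[B\Gm]\ ,\qquad
\bK:=(\sigma\bbS[B\Gm])[\beta^{-1}]\ .
\]
This is the algebra $\bK$ of \cite[\S5]{BNT}. Indeed, $B\Gm$ is motivically
equivalent to $\bbP^\infty$, and the tautological bundle on $\bbP^1$ has
transition function $z^{\pm1}$, so the two Bott elements agree up to sign. By
the motivic Snaith theorem (\cite[Thm.~4.17]{GS}, \cite[Thm.~1.1]{SO}), $\bK$
represents $K$-theory: there is an equivalence $\rho\bK\simeq\cK$ in $\cP$
which identifies the canonical map $\bbS[B\Gm]\to\rho\bK$ with $j$. We need
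this only in order to speak of the effect of a map $\bK\to\bH$ on $K$-groups.

Put $u:=\beta^*x\colon T\to\cH(1)$.

\begin{lemma}\label{lem:periodic}
For all $p\in\Z$, multiplication by $u$ is an equivalence
$\cH(p)\to\underline{\hom}(T,\cH(p+1))$. In particular,
$\pi_n\map(T,\cH)=h_n\cdot u$.
\end{lemma}

\begin{proof}
The image of $u$ in Betti cohomology is $\pm[dz/z]$, which spans the Tate
structure $H^1(\Gm)$ of type $(1,1)$. Multiplication by it is an isomorphism of
mixed Hodge structures
$H^m(X;\R)\to H^{m+1}(\Gm\times X,\{1\}\times X;\R(1))$. So the assertion holds
for the three corners of \eqref{eq:pullback}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
We define
\[
\bH:=(\sigma\cH)[u^{-1}]\ ,\qquad
\bH(i):=\colim_n\,(\sigma\cH(i+n))\{-n\}\ ,
\]
where the transition maps are multiplication by $u$. The decomposition
$\cH\simeq\bigoplus_p\cH(p)$ splits the first telescope as
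$\bigoplus_i\bH(i)$. By Lemmas~\ref{lem:betti} and~\ref{lem:periodic} we may
apply (M1). It shows that the maps $\cH(i)\to\rho\bH(i)$ and the algebra map
$\cH\to\rho\bH$ are equivalences.
\end{proof}

\begin{remark}
Suppose that $\bH'\in\CAlg(\MotSp)$ satisfies $\rho\bH'\simeq\cH$ as algebras
and has an invertible class $\sigma T\to\bH'$. This class is a real multiple of
$u$, so (M2) gives an algebra map $\bH\to\bH'$. It is an equivalence after
applying $\rho$, hence by periodicity after applying any $\rho(-\{n\})$, and
so it is an equivalence. In particular, our $\bH$ agrees with that of
\cite[\S6]{BNT}.
\end{remark}

\section{The space of multiplicative maps}\label{sec:unique}

We now show that a multiplicative map is determined by its value on $\beta$.

\begin{proposition}\label{prop:free}
Evaluation at $\beta$ is an equivalence
\[
\Map_{\CAlg(\cP)}(\bbS[B\Gm],\cH)\xrightarrow{\ \sim\ }\Map(T,\cH)\ .
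\]
\end{proposition}

\begin{proof}
The rational homology of an abelian group $A$ is the exterior algebra on
$H_1=A\otimes\Q$ \cite[Thm.~V.6.4]{Bro}. So
$\varepsilon\colon\bbS[B\Gm]\to\Lambda$ is a rational equivalence. So is the
map $\Sym(\Lambda^1)\to\Lambda$ from the free commutative algebra on
$\Lambda^1$. As $\cH$ is rational, both are $\cH$-equivalences, and
Lemma~\ref{lem:formal}(b) gives
\[
\Map_{\CAlg(\cP)}(\bbS[B\Gm],\cH)\simeq\Map_{\CAlg(\cP)}(\Lambda,\cH)
\simeq\Map(\Lambda^1,\cH)\ .
\]
The map $\varepsilon\beta$ factors through $\Lambda^1$, since
$\pi_1\Lambda^p(\Gm)=0$ for $p\neq1$. It remains to see that it induces an
equivalence $\map(\Lambda^1,\cH)\to\map(T,\cH)$. Consider the isomorphism
\[
\varepsilon^*\colon\prod_p\pi_n\map(\Lambda^p,\cH)\cong h_n[[x]]\ .
\]
The squaring map of $\Gm$ acts by $2^p$ on the $p$-th factor on the left, and
by $x\mapsto2x$ on the right. Comparing the eigenspaces for the eigenvalue $2$,
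we get $\pi_n\map(\Lambda^1,\cH)\cong h_n\cdot x$. By Lemma~\ref{lem:periodic},
$\beta^*$ maps this group isomorphically onto $\pi_n\map(T,\cH)=h_n\cdot u$.
\end{proof}

The tower in the next proof is familiar from the study of stable operations;
compare \cite{Rio}.

\begin{lemma}\label{lem:homotopy}
Let $f\colon\bK\to\bH$ be a ring map in the homotopy category. Then
$f\beta=\lambda u$ with $\lambda\in\R^\times$, and $\lambda$ determines the
homotopy class of $f$.
\end{lemma}

\begin{proof}
Let $\iota_n\colon(\sigma\bbS[B\Gm])\{-n\}\to\bK$ be the structure maps of the
telescope. By \eqref{eq:grouplike} we have $f\iota_0=e^{\lambda x}$ for some
$\lambda\in\R$. Since $\beta$ factors through the reduced summand, and products
of reduced classes vanish on a suspension, we have $\beta^*(x^k)=0$ for
$k\ne1$. Thus $f\beta=\lambda u$. This class is invertible because $\beta$ is,
so $\lambda\neq0$. From $\beta^n\cdot\iota_n=\iota_0$ we obtain
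$(\lambda u)^n\cdot f\iota_n=e^{\lambda x}$. Hence $\lambda$ determines all the
classes $f\iota_n$.

By the Milnor sequence, these classes determine $f$ provided that the
transition maps of the tower $\pi_1\map((\sigma\bbS[B\Gm])\{-n\},\bH)$ are
surjective. Powers of $u$ identify each term with $h_1[[x]]$. Precomposition
with multiplication by $\beta$ sends $\varphi(x)$ to
\[
(\beta\otimes\mathrm{id})^*\varphi(x_1+x_2)=u\cdot\varphi'(x)\ .
\]
So the transition maps are given by $d/dx$, which is surjective on power series
with coefficients in a real vector space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mot}]
By (M2), the equivalence $\rho\bH\simeq\cH$ and Proposition~\ref{prop:free},
the map
\begin{equation}\label{eq:ev}
\Map_{\CAlg(\MotSp)}(\bK,\bH)\to\Map(T,\cH)\ ,\qquad g\mapsto g\beta\ ,
\end{equation}
is an equivalence onto the components $\lambda u$ with $\lambda\in\R^\times$.
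By Lemma~\ref{lem:homotopy}, the point $f\beta$ lies in one of these
components, and an $E_\infty$-map is homotopic to $f$ exactly if it lies over
the same component. This proves assertions 1 and 2.

The map $\exp$ sends $\beta$ to $u$, so by (M2) it extends to an $E_\infty$-map
$g\colon\bK\to\bH$. The induced map $\cK\simeq\rho\bK\to\rho\bH\simeq\cH$
restricts along $j$ to $\exp$. Since $j$ is an $\cH$-equivalence, it is
homotopic to $\reg$. Thus $g$ induces Beilinson's regulator.
\end{proof}

Finally, we explain why the homotopy in Theorem~\ref{thm:mot}(2) is prescribed
only on $\beta$.

\begin{proposition}\label{prop:false}
Let $f\colon\bK\to\bH$ be a ring map in the homotopy category. The fibre over
$f$ of the forgetful map
$\Map_{\CAlg(\MotSp)}(\bK,\bH)\to\Map_{\MotSp}(\bK,\bH)$ is not connected.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:mot} we may assume that $f$ is an $E_\infty$-map, and we
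take it as base point. Restriction along the unit $1\to\bK$ is a map
\[
\Map_{\MotSp}(\bK,\bH)\to\Map_{\MotSp}(1,\bH)\simeq\Omega^\infty\cH(*)\ .
\]
It has the homotopy section $a\mapsto a\cdot f$, which sends $1$ to $f$. On
fundamental groups it is therefore a surjection onto $h_1=\C/2\pi i\R\ne0$. Its
composite with the forgetful map factors through the contractible space
$\Map_{\CAlg(\MotSp)}(1,\bH)$. So the forgetful map is not surjective on
$\pi_1$, and its fibre has more than one component.
\end{proof}

\begin{remark}
Proposition~\ref{prop:false} contradicts \cite[Thm.~7.7]{BNT}, and its proof
contradicts the discreteness assertion of \cite[Cor.~7.3]{BNT}. In both places
the discreteness of $\Map(\R(p),\R(q))$ in the derived category of Hodge
structures is applied to the shifted objects. But
$\Map(\R(p)[2p],\R(q)[2q])$ has non-zero $\pi_{2(q-p)-1}$ when $q>p$. It does
not help to forget the homotopy to $f$: by \eqref{eq:ev} and \eqref{eq:coeff},
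every component of $\Map_{\CAlg(\MotSp)}(\bK,\bH)$ has $\pi_{2p-1}\cong\R$ for
all $p\geq1$.
\end{remark}

\appendix

\section{Cohomology equivalences and algebra structures}

We prove the two formal properties of $\cH$-equivalences
(Definition~\ref{def:Heq}) that were used above.

\begin{lemma}\label{lem:formal}
\leavevmode
\begin{enumerate}
\item[(a)] If a map $M\to N$ of presheaves of commutative monoids in spaces is
an $\cH$-equivalence, then so is $M^{\gp}\to N^{\gp}$.
\item[(b)] If a map $A\to B$ in $\CAlg(\cP)$ is an $\cH$-equivalence, then
$\Map_{\CAlg(\cP)}(B,\cH)\to\Map_{\CAlg(\cP)}(A,\cH)$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
The class of $\cH$-equivalences is closed under colimits and composition. The
objects $\bbS[X]$ generate $\cP$ under colimits and shifts, and
$\bbS[X]\otimes\bbS[X']\simeq\bbS[X\times X']$. So the class is closed under
tensoring with any object, and hence under tensor products of maps. It is
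therefore preserved by the free algebra functor
$\Sym(E)=\bigoplus_n(E^{\otimes n})_{h\Sigma_n}$ and by its $k$-fold iterates
$\Sym^{(k)}$.

Commutative monoids and algebras are naturally the colimits of their bar
resolutions by free objects \cite[\S\S4.7.2--4.7.3]{HA}:
\[
M\simeq\colim_{[k]\in\Delta^{op}}\Free^{(k+1)}(M)\ ,\qquad
A\simeq\colim_{[k]\in\Delta^{op}}\Sym^{(k+1)}(A)\ .
\]
Group completion preserves colimits. It turns the $k$-th term of the first
resolution into $\bbS[\Free^{(k)}(M)]\simeq\Sym^{(k)}(\bbS[M])$, naturally in
$M$. Thus $M^{\gp}\to N^{\gp}$ is a colimit of $\cH$-equivalences, which proves
(a). The functor $\Map_{\CAlg(\cP)}(-,\cH)$ turns the $k$-th term of the second
resolution into $\Map_\cP(\Sym^{(k)}(A),\cH)$, naturally in $A$. Thus the map
in (b) is a limit of equivalences.
\end{proof}

\begin{thebibliography}{GGN15}

\bibitem[AI22]{AI}
T.~Annala and R.~Iwasa, \emph{Motivic spectra and universality of $K$-theory},
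arXiv:2204.03434, 2022.

\bibitem[Bei85]{Bei85}
A.~A. Beilinson, \emph{Higher regulators and values of $L$-functions},
J. Soviet Math. \textbf{30} (1985), 2036--2070.

\bibitem[Bei86]{Bei86}
A.~A. Beilinson, \emph{Notes on absolute Hodge cohomology}, Contemp. Math.,
vol.~55, Amer. Math. Soc., 1986, pp.~35--68.

\bibitem[BH21]{BH}
T.~Bachmann and M.~Hoyois, \emph{Norms in motivic homotopy theory},
Ast\'erisque \textbf{425} (2021).

\bibitem[BNT18]{BNT}
U.~Bunke, T.~Nikolaus, and G.~Tamme, \emph{The Beilinson regulator is a map of
ring spectra}, Adv. Math. \textbf{333} (2018), 41--86. Numbering as in
arXiv:1509.05667.

\bibitem[Bor53]{Bor}
A.~Borel, \emph{Sur la cohomologie des espaces fibr\'es principaux et des
espaces homog\`enes de groupes de Lie compacts}, Ann. of Math. \textbf{57}
(1953), 115--207.

\bibitem[Bro82]{Bro}
K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics,
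vol.~87, Springer, 1982.

\bibitem[BT16]{BT}
U.~Bunke and G.~Tamme, \emph{Multiplicative differential algebraic $K$-theory
and applications}, Ann. K-Theory \textbf{1} (2016), 227--258.

\bibitem[Bur94]{Bur}
J.~I. Burgos, \emph{A $C^\infty$ logarithmic Dolbeault complex}, Compositio
Math. \textbf{92} (1994), 61--86.

\bibitem[BW98]{BW}
J.~I. Burgos and S.~Wang, \emph{Higher Bott--Chern forms and Beilinson's
regulator}, Invent. Math. \textbf{132} (1998), 261--305.

\bibitem[CD19]{CD}
D.-C. Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed
motives}, Springer Monographs in Mathematics, Springer, 2019.

\bibitem[Del71]{DelII}
P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40}
(1971), 5--57.

\bibitem[Del74]{DelIII}
P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44}
(1974), 5--77.

\bibitem[Dre18]{Drew}
B.~Drew, \emph{Motivic Hodge modules}, arXiv:1801.10129, 2018.

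\bibitem[GGN15]{GGN}
D.~Gepner, M.~Groth, and T.~Nikolaus, \emph{Universality of multiplicative
infinite loop space machines}, Algebr. Geom. Topol. \textbf{15} (2015),
3107--3153.

\bibitem[Gil81]{Gil}
H.~Gillet, \emph{Riemann--Roch theorems for higher algebraic $K$-theory},
Adv. Math. \textbf{40} (1981), 203--289.

\bibitem[GS09]{GS}
D.~Gepner and V.~Snaith, \emph{On the motivic spectra representing algebraic
cobordism and algebraic $K$-theory}, Doc. Math. \textbf{14} (2009), 359--396.

\bibitem[Hoy20]{Hoy}
M.~Hoyois, \emph{Cdh descent in equivariant homotopy $K$-theory}, Doc. Math.
\textbf{25} (2020), 457--482.

\bibitem[Jar00]{Jar}
J.~F. Jardine, \emph{Motivic symmetric spectra}, Doc. Math. \textbf{5} (2000),
445--553.

\bibitem[Lur17]{HA}
J.~Lurie, \emph{Higher algebra}, version of September 2017.

\bibitem[NS{\O}15]{NSO}
N.~Naumann, M.~Spitzweck, and P.~A. {\O}stv{\ae}r, \emph{Existence and
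uniqueness of $E_\infty$ structures on motivic $K$-theory spectra},
J. Homotopy Relat. Struct. \textbf{10} (2015), 333--346.

\bibitem[Rio10]{Rio}
J.~Riou, \emph{Algebraic $K$-theory, $\mathbf{A}^1$-homotopy and Riemann--Roch
theorems}, J. Topol. \textbf{3} (2010), 229--264.

\bibitem[Rob15]{Rob}
M.~Robalo, \emph{$K$-theory and the bridge from motives to noncommutative
motives}, Adv. Math. \textbf{269} (2015), 399--550.

\bibitem[Sch24]{Sch}
P.~Scholze, \emph{Berkovich motives}, arXiv:2412.03382, 2024.

\bibitem[Seg73]{Seg}
G.~Segal, \emph{The stable homotopy of complex projective space}, Quart. J.
Math. Oxford \textbf{24} (1973), 1--5.

\bibitem[S{\O}09]{SO}
M.~Spitzweck and P.~A. {\O}stv{\ae}r, \emph{The Bott inverted infinite
projective space is homotopy algebraic $K$-theory}, Bull. Lond. Math. Soc.
\textbf{41} (2009), 281--292.

\end{thebibliography}

\end{document}
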